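# Bounded Edit Distance with Small Integer Weights: One Simple Algorithm for the Static and Dynamic Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gorbachev and Kociumaka [STOC'25] showed that, for integer edit costs at most $W$, the weighted edit distance $k$ of two strings of total length $n$ can be computed in $O(n+Wk^2\log^2 n)$ time and maintained under character edits in $O(W^2k\log^2 n)$ worst-case time. We give a short proof of both results. The bounds are unchanged, including the logarithmic factors, and the costs need not be symmetric or satisfy the triangle inequality.

Both results follow from one non-recursive procedure. It starts from two equal strings, applies edits one at a time, and repairs an optimal alignment after each of them. The repair takes place in a window that earlier nearby edits have already paid for. The procedure also yields the $O(n+k^{2.5}\log^3 n)$ bound of the same authors for arbitrary integer costs.

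## 1 Introduction

The *edit distance* of strings $X,Y\in\Sigma^*$ counts the insertions, deletions, and substitutions in a shortest transformation of $X$ into $Y$. Dynamic programming finds it in $O(n^2)$ time [WF74], where $n=|X|+|Y|$. If the distance is $k$, then $O(n+k^2)$ time suffices [LV88].

**Weighted Edit Distance.** Let $\overline\Sigma=\Sigma\cup\{\varepsilon\}$. An integer *weight function* $w:\overline\Sigma^2\to\mathbb Z_{\ge0}$ satisfies $w(a,b)=0$ exactly when $a=b$. Deleting $a$ costs $w(a,\varepsilon)$, inserting $b$ costs $w(\varepsilon,b)$, and replacing $a$ with $b$ costs $w(a,b)$. We write $\mathsf{ed}^w(X,Y)$ for the least cost of an alignment of $X$ onto $Y$.

For real weights with nonzero values at least one, $O(n+k^5)$ time was achieved in [DGH+23] and $\widetilde O(n+\sqrt{nk^3})$ time in [CKW23]. Gorbachev and Kociumaka proved that integer weights allow for more.

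**Theorem 1.1** ([GK25]). *Given $X$, $Y$, and oracle access to a weight function $w:\overline\Sigma^2\to[0..W]$, one can compute $k=\mathsf{ed}^w(X,Y)$ and an optimal alignment in $O(n+Wk^2\log^2 n)$ time.*

**Theorem 1.2** ([GK25]). *For arbitrary integer weights, the same task takes $O(n+k^{2.5}\log^3 n)$ time.*

**Dynamic Edit Distance.** In the dynamic problem, each update edits one character of $X$ or $Y$. For unit costs, $O(n\log^2 n)$ update time was obtained in [CKM20]. The second main result of [GK25] replaces the factor $n$ with the current distance.

**Theorem 1.3** ([GK25]). *For a weight function $w:\overline\Sigma^2\to[0..W]$, a deterministic algorithm maintains $k=\mathsf{ed}^w(X,Y)$ and an optimal alignment in $O(W^2k\log^2 n)$ worst-case time per edit, where $k$ and $n$ are the current values. Initialization takes $O(n\log^{o(1)}n+Wk^2\log^2 n)$ time.*

We give a new proof of these three theorems. The original proof builds a divide-and-conquer algorithm on the self-edit distance and the string decompositions of [CKW23]. It then develops a dynamic counterpart of each component and deamortizes every level of the recursion. Our proof has none of these steps. It assumes only the general-purpose tools listed in Section 3, all of which the original proof uses as well.

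**Related Results.** Wang [Wan26] recently gave a simple static $O(n+k^2)$-time algorithm for integer weights that form a metric. Its dominance rule relies on the metric assumption. Dynamic algorithms for real weights appear in [BGK25], and approximation schemes in [Gor26]. We know of no proof of Theorems 1.1 and 1.3 for general weight functions other than that of [GK25].

**Open Questions.** Whether the update time can be made linear in $W$, as asked in [GK25], remains open. In our proof, one factor $W$ comes from the size of the matrices and the other from the number of tokens per edit.

## 2 Technical Overview

**Technical Contribution 1: One String in Place of Two.** We write $X$ and $Y$ on two tracks of a single string $Z$ and align $Z$ with itself (Section 4). Each edit leaves *tokens* on the letter it touches, enough to pay for the main diagonal there. The tracks never slide against each other, so we never compose alignments. Self-comparison was used for dynamic edit distance in [KMS23, BGK25].

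**Technical Contribution 2: Local Repair in Growing Windows.** After an edit, the optimal path needs to change only within one interval of $Z$. If this interval holds $m$ tokens, then the old and the new path together parse it into $O(m)$ phrases in the sense of Ziv and Lempel [ZL77]. This is a form of the observation from [CKW23] that disjoint cheap alignments force compressibility.

At each scale $K=1,2,4,\ldots$, we mark roughly every $K$-th token and keep a *window* around it. Each new token extends the nearby windows by a constant number of phrases. By the time an interval has collected $\Theta(K)$ tokens and needs a repair, some window has grown over it (Section 6). The bounds are therefore worst-case from the outset. The marking rule resembles node splitting in weight-balanced B-trees [AV03].

**Technical Contribution 3: One Tree per Window.** A window is a balanced tree with a dictionary of distance matrices for pairs of nearby nodes (Section 5). Storing such matrices for pairs of nodes follows [CKM20, GK25]. Our matrices need only lie between two distances, so they can be padded by a formula, and a single product rule covers all cases.

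From [GK25] we also take the reverse edges, the path retrieval, the weight scaling in Section 7, and the splitting and pruning of matrices in Appendix A. All of these are proved below.

## 3 Preliminaries

We use the word RAM with an integer alphabet. The value $W$ is given, and $w$ is evaluated in constant time. In time bounds, $k$ stands for $\max\{k,1\}$ and $n$ for $\max\{n,2\}$.

**Alignments.** The *alignment graph* of $X$ and $Y$ has vertices $[0..|X|]\times[0..|Y|]$. The edges from $(x,y)$ to $(x+1,y)$, $(x,y+1)$, and $(x+1,y+1)$ weigh $w(X[x],\varepsilon)$, $w(\varepsilon,Y[y])$, and $w(X[x],Y[y])$, respectively. An *alignment* is a path from $(0,0)$ to $(|X|,|Y|)$.

We draw $x$ growing rightwards and $y$ downwards. *Diagonal* $d$ consists of the vertices with $x-y=d$, and diagonal $0$ is the *main* one. An edge is *free* if it weighs zero and *costly* otherwise. A path is stored as the list of its costly edges.

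**String Queries.** A *string query* asks for a character of $X$ or $Y$, or for the length of the longest common prefix or suffix of two of their fragments.

**Fact 3.1.**

1. *After $O(n)$-time preprocessing, string queries take constant time* [CKW20, Section 7.1].
2. *After $O(n\log^{O(1)}\log n)$-time preprocessing, edits and string queries take $O(\log N\log^{O(1)}\log N)$ deterministic worst-case time, where $N$ is the initial length plus the number of edits* [KK22, Section 8]; *see also* [CKW22, Section 7.2].
3. *The unit-cost distance $k$ and an optimal alignment can be found using $O(k^2)$ time and string queries* [LV88].

Global rebuilding [Ove83] keeps $N=O(n)$ in the second part. Every $n/4$ edits, we build a fresh copy from a snapshot in the background and let it catch up; Fact 3.2 provides the snapshots. We only need the resulting bound of $O(\log^2 n)$ per operation.

**Balanced Trees.** We store a string in the leaves of a binary tree. The *length* $|A|$ of a node $A$ is its number of leaves. The tree is *balanced* if every child has at least a quarter of the length of its parent. Nodes are immutable and may be shared, even within one tree.

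**Fact 3.2** ([CLL+05, Section VII.E]; see also [Gaw11, BFS16]). *Concatenating two balanced trees, or extracting a fragment of one, takes $O(\log n)$ time for strings of length at most $n$. The result is a balanced tree consisting of $O(\log n)$ new nodes on top of subtrees of the arguments, and each of these subtrees stands for the same letters as before.*

**Monge Matrix Toolbox.** The *density* of a matrix $M$ at $(i,j)$ is
$$M[i,j+1]+M[i+1,j]-M[i,j]-M[i+1,j+1].$$
The matrix is *Monge* if all densities are non-negative. Its *core* is the list of nonzero densities and their positions. We store a matrix as its first row, first column, and core. The $(\min,+)$-product is denoted by $\otimes$.

**Fact 3.3.** *Consider $s\times s$ Monge matrices with cores of size at most $\delta$.*

1. *The product of two such matrices is Monge, has a core of size at most $4\delta$, and can be computed in $O((s+\delta)\log(s+1))$ time* [GGK25], *extending* [Tis15, Rus10].
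2. *After preprocessing in the same time, the sum of densities in any rectangle, and hence any entry, can be read in $O(\log(s+1))$ time* [Wil85].
3. *All row and column minima can be found by reading $O(s)$ entries* [AKM+87].

## 4 Aligning One String with Itself

We maintain a string $Z$ of *letters* $(a,b)\in\overline\Sigma^2$ whose first components spell $X$ and whose second components spell $Y$. Initially $Y=X$ and $Z[i]=(X[i],X[i])$. A substitution overwrites one component of a letter, and a deletion overwrites it with $\varepsilon$. An insertion creates a letter $(a,\varepsilon)$ or $(\varepsilon,b)$. Letters are never removed.

A letter is *dirty* once an edit has created or changed it, and *clean* until then. An edit that results in the letter $(a,b)$ puts $w(a,b)+3$ *tokens* on that letter. We write $\mu(I)$ for the number of tokens in an interval $I$ of $Z$, and $\mu$ for their total number.

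For a string $S$ of letters, let $G(S)$ be the alignment graph of its first components against its second components, with each $\varepsilon$ kept as a position. We add $1$ to the weight of an edge for each dirty column and each dirty row that it crosses.

**Lemma 4.1.**

1. *Every edge weighs at most $W+2$. The free edges are the diagonal edges that cross two equal clean letters.*
2. *In $G(Z)$, the distance from $(s,s)$ to $(t,t)$ is at most $\mu([s..t))$.*
3. *A shortest corner-to-corner path in $G(Z)$ yields an optimal alignment of $X$ onto $Y$.*

*Proof.* The first part holds because every letter containing $\varepsilon$ is dirty. The main diagonal pays $w(a,b)+2$ for a dirty letter $(a,b)$ and nothing for a clean one, which gives the second part.

Every corner-to-corner path crosses each row and column once, so all such paths pay the same surcharge. Erasing the $\varepsilon$-rows and $\varepsilon$-columns turns a path into an alignment of the same $w$-cost. Conversely, an alignment lifts to a path of the same $w$-cost that crosses $\varepsilon$-columns horizontally and $\varepsilon$-rows vertically. ∎

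We store only the sorted list of dirty letters, with their positions in $Z$, $X$, and $Y$. Updating this list and converting a shortest path to an alignment take $O(\mu)$ time. A clean fragment of $Z$ is a fragment of $X$. Hence, binary search and one string query suffice to read a letter, or to find the longest pair of equal clean fragments starting (or ending) at two given positions.

## 5 The Window Data Structure

In Sections 5 and 6, we only assume that all lengths, all parameters, and the number of operations are $n^{O(1)}$.

**Lemma 5.1.** *Fix an integer $r\ge1$. Strings $S$ of letters can be stored persistently so that each of the following takes $O(\min\{W,\sqrt r\}\cdot r\log^2 n)$ worst-case time.*

- **Edit:** *Create a one-letter string, insert or replace a letter, or extract a fragment.*
- **Copy:** *Given $\ell$ and $1\le d\le\min\{8r,|S|\}$, append $\ell$ letters, each equal to the letter $d$ positions before it. Prepending is symmetric.*
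- **Query:** *Report a shortest corner-to-corner path in $G(S)$, provided that it weighs at most $r$.*

This section proves the bound with the factor $W$, which suffices for Theorems 1.1 and 1.3. The factor $\sqrt r$ is deferred to Appendix A.

### 5.1 Composable Matrices

Let $G=G(S)$ and $\Lambda=W+3$. Form $G^+$ by adding a reverse edge of weight $\Lambda$ for every horizontal and vertical edge of $G$.

**Lemma 5.2.** *A shortest walk from $(0,0)$ to any vertex of $G^+$ uses no reverse edge.*

*Proof.* Let $D$ denote distances from $(0,0)$ in $G$. Erase the last column from a shortest path to $(x+1,y)$. The edge crossing that column disappears or becomes vertical, and all other edges keep their weights. Thus $D(x,y)\le D(x+1,y)+W+2$, and likewise for rows. Every edge $u\to v$ of $G^+$ therefore weighs at least $D(v)-D(u)$, and a reverse edge weighs strictly more. Summing along a walk proves the claim. ∎

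**Definition 5.3.** A *staircase* over an interval $J$ is a sequence $(\sigma_d)_{d\in J}$, with $\sigma_d$ on diagonal $d$, in which each vertex is the right or upper neighbor of its predecessor. Let $\sigma,\tau$ be staircases over $J$ with $\sigma_d\le\tau_d$ coordinatewise. A *link* from $\sigma$ to $\tau$ is a $J\times J$ Monge matrix $M$ such that:

1. $M[i,j]$ is the weight of some walk from $\sigma_i$ to $\tau_j$ in $G^+$;
2. every path of $G$ from $\sigma_i$ to $\tau_j$ within the diagonals $J$ weighs at least $M[i,j]$;
3. adjacent entries of $M$ differ by at most $\Lambda$.

The densities of a link are non-negative integers. Their sum telescopes to the four corner entries and is at most $2\Lambda|J|$. Hence the core has size $O(W|J|)$.

**Lemma 5.4.** *Each of the following takes $O(W|J|\log n)$ time, where $J$ is the largest interval involved.*

- **Restriction:** *Restrict a link to a subinterval.*
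- **Prolongation:** *Given a link between staircases with a common last (or first) vertex, build a link between their continuations along a common staircase with given edge weights.*
- **Product:** *Given links $M$ from $\sigma$ to $\tau$ and $M'$ from $\tau$ to $\upsilon$, build the link $M\otimes M'$ from $\sigma$ to $\upsilon$.*

*Proof.* For a restriction, we filter the core and read the new first row and column.

Define the *lead* of a vertex $(x,y)$ over a staircase $\tau$ as $x$ minus the first coordinate of $\tau_{x-y}$. Each edge of $G$ within the diagonals $J$ increases the lead by $0$ or $1$. Consequently, every path from $\sigma$ to $\upsilon$ within $J$ meets $\tau$, so $M\otimes M'$ has property 2. Properties 1 and 3 are inherited from the factors, and Fact 3.3 gives the rest.

For a prolongation, let $u=\sigma_b=\tau_b$ be the last vertex and $v$ the next one. Let $c$ and $c'$ be the weights of $u\to v$ and $v\to u$ in $G^+$. For $i,j\le b$, set
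$$M[i,b+1]=M[i,b]+c,\qquad M[b+1,j]=c'+M[b,j],\qquad M[b+1,b+1]=0.$$
Since $M[b,b]=0$, the only new nonzero density is $c+c'$. Properties 1 and 3 are immediate.

Leads never decrease, so a path from $\sigma$ to $\tau$ stays between these staircases. It can thus visit diagonals $b$ and $b+1$ only at $u$ and $v$. A nontrivial path through $v$ therefore starts or ends with the edge between $u$ and $v$, which gives property 2. We add all new vertices at once, using prefix sums for the first row and column. ∎

### 5.2 Data Structure Implementation

We store $S$ in a balanced tree. Two nodes are *comparable* if their lengths differ by a factor of at most $4$. They are *close* if, in addition, they lie within one fragment of length at most $8r$. A node is *long* if its length exceeds $4r$. A *chunk* is a maximal node that is not long. Every chunk other than the root has length greater than $r$, so consecutive chunks are close.

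**Boxes.** For comparable nodes $A$ and $B$, consider the rectangle with columns $A$ and rows $B$. We define a link $\mathsf{Box}(A,B)$ from its upper-left boundary to its lower-right boundary. For a single cell, it is
$$\begin{pmatrix}0&\alpha&\alpha+\Lambda\\ \beta&\gamma&\alpha\\ \beta+\Lambda&\beta&0\end{pmatrix},$$
where $\alpha$ and $\beta$ are the horizontal and vertical weights, and $\gamma$ is the distance across the cell. The four densities are non-negative because $\gamma\le\alpha+\beta$ and $\alpha,\beta\le\Lambda$.

Otherwise, we split the longer node into its children. Both are comparable with the other node, and both are close to it if their parent was. We prolong their two boxes along the boundary of the rectangle and multiply them. This step takes $O(W|A|\log n)$ time, including reading the letters.

**Bands.** For a node $A$ that is long or is a non-root chunk, we define a link $\mathsf{Band}(A)$ over $[-r..r]$. It leads from the upper-left to the lower-right boundary of the square $A\times A$. For a chunk, it is a restriction of $\mathsf{Box}(A,A)$.

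Let $A$ be long, with children $A_L$ and $A_R$ meeting at position $p$. Let $L$ be the last chunk of $A_L$ and $F$ the first chunk of $A_R$. Set
$$\mathsf{Band}(A)=\mathsf{Band}(A_L)\otimes M_+\otimes M_-\otimes\mathsf{Band}(A_R).$$
Here $M_+$ is $\mathsf{Box}(F,L)$ restricted to $[0..r]$, and $M_-$ is $\mathsf{Box}(L,F)$ restricted to $[-r..0]$. Both are prolonged to $[-r..r]$ along the line $y=p$. Thus $M_+$ links the lower-right boundary of $A_L\times A_L$ to this line, and $M_-$ links this line to the upper-left boundary of $A_R\times A_R$. This step takes $O(Wr\log n)$ time.

*Proof of Lemma 5.1 with the factor $W$.* Up to a shift of indices, boxes and bands depend only on the nodes and not on where they occur. We keep them in a search tree keyed by node identifiers, with pointers to the matrices they were built from, and we compute missing ones by memoized recursion. The invariant is that *the boxes of all close pairs and the bands of all long nodes are stored*.

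Each letter has $O(1)$ ancestors comparable with a given node $A$. A fragment of length $O(r)$ therefore contains $O(r/|A|)$ nodes comparable with $A$, and a top-down search lists them in $O(r/|A|+\log n)$ time. Their boxes with $A$ contribute $O(Wr\log n)$ time in total, as does the band of $A$. It suffices to charge all missing matrices in this way to $O(\log n)$ nodes.

*Edit.* We apply Fact 3.2 a constant number of times. Two old nodes that are close in the result were close before, because no letter between them was removed. Hence every missing matrix involves one of the $O(\log n)$ new nodes.

*Copy.* Let $P_0$ be the suffix of $S$ of length $d$, and let $P_{i+1}$ be a new node whose two children are both $P_i$ (as in [Gaw11]). We stop once the length reaches $\ell$, extract the prefix of length $\ell$, and concatenate it to $S$. The nodes created by this last extraction and concatenation occur at most once, and we treat them as for an edit.

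Let $U$ consist of the nodes of the last $P_i$ of length at most $8r$, together with the nodes within the last $8r$ letters of $S$. Every remaining close pair is either a close pair of $S$ or lies in $U\times U$. All but $O(\log n)$ members of $U$ are old nodes within the last $8r$ letters of $S$, and the boxes of comparable pairs of such nodes are stored. We pair each other member $A$ with the $O(r/|A|)$ comparable members of $U$. Finally, we compute the bands of the $O(\log n)$ new long nodes in the result.

*Query.* Take entry $[0,0]$ of the band of the root, or of its box with itself if the root is not long. A path of weight at most $r$ stays within the diagonals $[-r..r]$. By Definition 5.3 and Lemma 5.2, the walk behind this entry is a shortest path of $G$.

We unfold the entry to list the costly edges of this walk. An entry equal to zero contributes none. An entry of a prolonged link contributes edges of the prolongation and at most one entry of the original link. For an entry $(M\otimes M')[i,j]=c>0$, we find $h$ with $M[i,h]+M'[h,j]=c$ and unfold both terms. Changing diagonals is costly, so $|h-i|\le c$, and the search takes $O(c\log n)$ time. The recursion has depth $O(\log n)$, and the entries at each depth sum to at most $r$. The total time is $O(r\log^2 n)$. ∎

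## 6 Maintaining an Optimal Alignment

**Proposition 6.1.** *Suppose that string queries on the current $X$ take $O(\log^2 n)$ time. Starting from $Y=X$ with constant initialization time, one can maintain an optimal alignment under edits in $O(\min\{W,\sqrt\mu\}\cdot\mu\log^2 n)$ worst-case time per token. Here $\mu$ includes the tokens of the current edit.*

### 6.1 The Algorithm

We maintain a shortest corner-to-corner path $P$ in $G(Z)$. Tokens are ordered by their letters, and by age within a letter. The following objects are kept separately for each *scale* $K\in\{1,2,4,\ldots\}$.

**Marks.** Whenever $2K$ consecutive tokens are unmarked, we permanently mark the $K$-th of them. Tokens arrive one at a time, so marks are at least $K$ tokens apart.

**Zones.** The *zone* of a mark consists of the letters $z$ such that the shortest interval containing $z$ and the mark holds fewer than $6K$ tokens. A zone is a possibly empty interval with at most $12K$ tokens, and a letter that leaves it never returns. By the spacing of marks, every letter lies in $O(1)$ zones of each scale.

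**Windows.** A mark with a nonempty zone has a *window*: a fragment of $Z$ that contains the mark and lies within its zone. Initially, this is just the letter of the mark. We store it using Lemma 5.1 with $r=12K$.

To *grow* a window $Z[i..j)$ to the right, we find the largest $\ell$ such that $Z[j..j+\ell)$ and $Z[j-d..j-d+\ell)$ are clean and equal for some $1\le d\le\min\{6K,j-i\}$. If $\ell>0$, we append these letters by a copy operation. Otherwise, we append the next letter of $Z$, if there is one. Growing to the left is symmetric. Either step uses $O(K)$ string queries.

An edit that changes or creates the letter at position $e$ is processed in three steps.

1. **Update.** Change the letter in every window containing it. If the letter is new, insert it into every window containing one of its neighbors. In that case, also stretch $P$ by a horizontal edge across the new column and a vertical edge across the new row.
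2. **Grow.** Place the tokens one at a time. After each token and at each scale, take the marks whose zones contained the letter just before. Grow their windows $30$ times in each direction and intersect them with their current zones. Then apply the marking rule.
3. **Repair.** For each window containing the letter, take the first and last vertices $(s',s')$ and $(t',t')$ of $P$ on the main diagonal within the square of that window. If they exist and $s'\le e<t'$, extract $Z[s'..t')$ and query it. Replacing the corresponding part of $P$ with the answer gives a *candidate*. The lightest candidate becomes the new $P$.

The queries in Step 3 are valid because, by Lemma 4.1, the distances involved are at most $12K=r$.

### 6.2 Correctness and Running Time

**Lemma 6.2.** *Consider the state after Step 2 and an interval $I=[s..t)$ with $3K\le\mu(I)<6K$. Suppose that two paths from $(s,s)$ to $(t,t)$ have at most $\mu(I)$ costly edges each and share no free edge of the main diagonal. Then some window of scale $K$ contains $I$.*

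*Proof.* Write $m=\mu(I)$. All positions below refer to the present string $Z$.

*The interval has a short parse.* Both paths stay within the diagonals $[-m..m]$. A maximal run of free edges off the main diagonal exhibits two equal clean fragments of $I$ at distance at most $m$. Call the right one a *phrase*. There are at most $2(m+1)$ phrases.

For each $p\in I$, each path has an edge that raises $\max\{x,y\}$ from $p$ to $p+1$. For at least one of the paths, this is not a free edge of the main diagonal. So either $p$ lies in a phrase, or we can charge $p$ to a costly edge, and no edge is charged twice. Hence $I$ is covered by at most $4m+2$ phrases and single letters.

*Some window has grown many times.* Just after the $2K$-th token was placed in $I$, one of these $2K$ consecutive tokens was marked. Let $q$ be its position. Since $m<6K$, its zone has contained all existing letters of $I$ ever since. At least $K$ further tokens were placed in $I$, so its window has grown at least $30K$ times in each direction.

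*This window covers $I$.* At any moment, let $f$ be the position of the first then-existing letter to the right of the window, or $\infty$ if there is none. Insertions do not change $f$, because a new letter next to the window is absorbed. Intersecting with the zone does not change $\min\{f,t\}$. While $f<t$, each growth step to the right increases $f$. Thus, after $m$ such steps, $f\ge t$ or $f>q+m$.

Consider a later step with $f<t$, where $f$ lies in a phrase that ends just before position $g$. The fragments $Z[f..g)$ and $Z[f-d..g-d)$ are clean and equal for some $1\le d\le m$. No edit has ever touched or split either of them. So they were already clean and equal at the time of the step, at distance at most $d$. Moreover, the letter $f-d$ was in the window because $q<f-d<f$. The step therefore moves $f$ to $g$ or beyond.

Each step after the first $m$ thus passes a phrase or a single letter of the cover. We get $f\ge t$ after at most $m+(4m+2)<30K$ steps. The argument for the left side is symmetric, with $\min\{x,y\}$ in place of $\max\{x,y\}$. ∎

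*Proof of Proposition 6.1.* We first show that some candidate is a shortest path. Let $P$ be the path after Step 1, and let $Q$ be a shortest corner-to-corner path in the new graph. Choose the largest $s\le e$ and the smallest $t>e$ such that both paths contain $(s,s)$ and $(t,t)$. Put $I=[s..t)$.

The edit does not affect the graph before $(s,s)$ or after $(t,t)$, so these parts of $P$ are still shortest paths. We may therefore assume that $Q$ agrees with $P$ there.

Between the two vertices, $Q$ weighs at most $\mu(I)$ by Lemma 4.1. The corresponding part of $P$ weighed at most $\mu(I)-3$ before the edit. It gained at most two costly edges, namely those crossing row $e$ and column $e$. By the choice of $s$ and $t$, the two parts can share an edge of the main diagonal only if $I=\{e\}$, and that edge is costly.

Since $\mu(I)\ge3$, some scale satisfies $3K\le\mu(I)<6K$. By Lemma 6.2, a window contains $I$. For this window, $s'\le s$ and $t'\ge t$. Hence $Q$ passes through $(s',s')$ and $(t',t')$ and agrees with $P$ outside them, so the candidate is no heavier than $Q$. Lemma 4.1 converts it to an optimal alignment.

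Only scales $K\le\mu$ have marks. At scale $K$, Step 1, Step 3, and each token of Step 2 use $O(1)$ window operations and $O(K)$ string queries. The lists of tokens, marks, window endpoints, and costly edges are handled by linear scans in $O(\mu)$ time per scale. The total per token is
$$\sum_{K\le\mu}O\big(\min\{W,\sqrt K\}\cdot K\log^2 n+\mu\big)=O\big(\min\{W,\sqrt\mu\}\cdot\mu\log^2 n\big).\qquad∎$$

## 7 Static Algorithm

**Corollary 7.1.** *Let $W=O(n)$, and suppose that string queries take $O(\log^2 n)$ time. Given an alignment of cost $c$, one can build an instance of Proposition 6.1 for $(X,Y)$ with at most $4c$ tokens in $O(1+\min\{W,\sqrt c\}\cdot c^2\log^2 n)$ time. In particular, this yields an optimal alignment.*

*Proof.* Start from $(X,X)$ and apply the edits of the alignment to the second string. An edit of cost $c'\ge1$ places $c'+3\le4c'$ tokens. ∎

*Proof of Theorems 1.1 and 1.2.* We may assume $W\le n$. Otherwise, we cap all weights at $n$. If the capped distance is below $n$, the alignment found is also optimal for $w$. If not, then $k\ge n$, and we can afford the quadratic dynamic program.

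Let $w_t=\lceil w/2^t\rceil$ and $T=\lceil\log_2W\rceil$. The function $w_T$ has unit costs, so Fact 3.1 gives a $w_T$-optimal alignment. For $t=T-1,\ldots,0$, we have $w_t\le2w_{t+1}\le2w$, so a $w_{t+1}$-optimal alignment has $w_t$-cost at most $2k$. Corollary 7.1 turns it into a $w_t$-optimal alignment in time
$$O\big(\min\{\lceil W/2^t\rceil,\sqrt k\}\cdot k^2\log^2 n\big).$$
The sum over $t$ is both $O(Wk^2\log^2 n)$ and $O(k^{2.5}\log^3 n)$. Preprocessing for string queries adds $O(n)$. ∎

Apart from the preprocessing, these bounds also hold with $O(\log^2 n)$-time string queries.

## 8 Dynamic Algorithm

Tokens accumulate even when the distance does not grow, so we periodically replace the instance of Proposition 6.1.

*Proof of Theorem 1.3.* We keep two copies of the dynamic structure from Fact 3.1. To initialize, we build both and run the static algorithm. If $n\ge W$, we also build an instance from the optimal alignment using Corollary 7.1.

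The updates are divided into phases. Let $k_0$ and $n_0$ be the distance and the total length at the start of a phase. At that moment, one of the following holds:

- we have an instance with at most $12k_0$ tokens, and $n_0\ge W/2$;
- we have no instance, and $n_0<3W/2$.

Note that $k_0\le Wn_0$ and that one edit changes the distance by at most $W$.

*Case $k_0\le8W$.* The phase consists of one update. We apply it to both query structures and repeat the rest of the initialization. Since $k\le9W$, this takes $O(Wk^2\log^2 n)=O(W^2k\log^2 n)$ time.

*Case $k_0>8W$.* The phase consists of $L=\lfloor k_0/(2W)\rfloor\ge4$ updates. Throughout it, $k\in[k_0/2,3k_0/2]$ and $n\in[n_0/2,3n_0/2]$. Each update places at most $W+3\le4W$ tokens, for a total of at most $2k_0$.

If we have an instance, it serves every update of the phase in $O(W\cdot Wk_0\log^2 n)$ time and is then discarded. Otherwise $n=O(W)$, and the quadratic dynamic program meets the same bound.

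If $n_0\ge W$, we also prepare the next instance in the background. During the first $\lfloor L/2\rfloor$ updates, we build it by Corollary 7.1 from the optimal alignment at the start of the phase. This spreads $O(Wk_0^2\log^2 n)$ time over $\Theta(k_0/W)$ updates. During each remaining update, we feed it up to two queued edits, so it is current when the phase ends.

The new instance uses the second query structure, which receives each edit together with it. If no instance is being prepared, that structure receives the edits immediately. At the end of the phase, the new instance has at most $4k_0+2k_0\le12k$ tokens, and $n\ge W/2$. If $n_0<W$, we end with no instance and $n<3W/2$. The invariant holds in both cases.

Every instance lives for at most two phases, during which $n$ changes by a constant factor and $W=O(n)$. All its parameters are thus polynomial in the current $n$. Each update takes $O(W^2k\log^2 n)$ time in the worst case. ∎

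## A Deferred Proof from Section 5: Matrix Capping

This appendix is needed only for Theorem 1.2. Two non-negative integer matrices are *equivalent* if they agree after all entries are capped at $r+1$. Sums and $(\min,+)$-products preserve equivalence. The next lemma is from [GK25]; we shorten its proof with a chain of zeros and a tiling argument.

**Lemma A.1.** *Let $M$ be a non-negative integer $s\times s$ Monge matrix with a core of size $\delta$. An equivalent Monge matrix with a core of size $O(s\sqrt r)$ can be computed in $O((s+\delta)\log(s+1))$ time.*

*Proof.* Subtract the row minima and then the column minima; we add them back at the end. Now every row and column contains a zero. By the Monge inequality, the set of zero positions is closed under coordinatewise minimum and maximum. In particular, $(1,1)$ is a zero.

Given a zero $(i,j)$, taking maxima gives zeros $(i+1,j')$ with $j'\ge j$ and $(i',j+1)$ with $i'\ge i$, whenever that row or column exists. Either one of them is adjacent to $(i,j)$, or their minimum is $(i+1,j+1)$. Thus, reading $O(s)$ entries yields a chain of zeros from $(1,1)$ to $(s,s)$ with steps $(1,0)$, $(0,1)$, and $(1,1)$.

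Write $M=F+F'$, where $F$ keeps the entries above the chain and $F'$ those below it. Every contiguous $2\times2$ block either lies weakly on one side of the chain or has both its diagonal entries on the chain. Hence $F$ and $F'$ are Monge, and their cores follow from that of $M$ and $O(s)$ entries. It suffices to treat $F$, since the transpose of $F'$ has the same form.

The first column and last row of $F$ vanish, so $F[i,j]$ is the sum of the densities at $(i',j')$ with $i'\ge i$ and $j'<j$. Say that a core element *dominates* the other core elements weakly below and to the left of it. Using range sums, discard every element that dominates a total density greater than $r$. If the sum for $F[i,j]$ loses a term, take a lost term that dominates no other lost term. The elements it dominates survive, belong to the sum, and total more than $r$. The new matrix is therefore equivalent to $F$.

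Each survivor dominates at most $r$ elements. If $s\le\sqrt r$, the size bound is trivial. Otherwise, cut the matrix into square tiles of side $t=\lceil\sqrt r\rceil$ and group them into $O(s/t)$ anti-diagonals. In each anti-diagonal, take the highest tile containing a survivor. That survivor dominates all elements in the lower tiles, so the anti-diagonal holds at most $t^2+r$ survivors. The total is $O(s\sqrt r)$. ∎

*Proof of Lemma 5.1 with the factor $\sqrt r$.* Apply Lemma A.1 after every product in Section 5. Each computed matrix is then equivalent to the link it replaces. Zero entries are preserved, so prolongation still yields Monge matrices.

Every matrix has a core of size $O(|J|\sqrt r)$, where $J$ is the largest interval in the step that builds it. By Fact 3.3, the operations of Lemma 5.4 now take $O(\sqrt r\,|J|\log n)$ time. A query unfolds only entries of value at most $r$, and these are exact. The rest of the analysis is unchanged. ∎
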